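\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\hinsert}{\mbox{\tt insert}}
\newcommand{\hdelete}{\mbox{\tt delete}}
\newcommand{\findmin}{\mbox{\tt find-min}}
\newcommand{\deletemin}{\mbox{\tt delete-min}}
\newcommand{\decreasekey}{\mbox{\tt decrease-key}}
\newcommand{\meld}{\mbox{\tt meld}}
\newcommand{\place}{\mbox{\tt place}}
\newcommand{\NULL}{\mbox{\it null}}
\newcommand{\naive}{na\"{\i}ve}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fair Links by Majority Vote:\\ Adaptive Heaps with Decrease-Key}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
An adaptive heap does deletions cheaply when their order is predictable. Constant-cost decrease-key has been added to such heaps one bound at a time, and for the unified bound not at all. We show that if cost is measured in comparisons, it can be added to all of them. (i)~For any probability distribution on the order of insertions and deletions, we give a deterministic online heap that does at most $(1+\eps)\lg(1/p)+O(m/\eps^2)$ comparisons, where $p$ is the probability of the order that occurs and $m$ is the number of insertions and key decreases. (ii)~It follows that any comparison-based heap can be given decrease-key at an amortized cost of $O(1)$ comparisons per update and a factor of $1+\eps$. In particular, one heap with constant-cost decrease-key meets the unified bound and is competitive with the best offline binary search tree. (iii)~Our heaps choose their comparisons slowly. When all work is counted, we obtain the unified bound with $O(\log\log N)$ amortized time per decrease-key, where $N$ bounds the number of insertions; the previous bound was logarithmic. Our basic structure resembles the one-tree Fibonacci heap of Kaplan, Tarjan, and Zwick, with a weighted vote in place of ranks.
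\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{heap} stores \emph{items} whose \emph{keys} come from a totally ordered set and can only be compared. We consider one heap, initially empty, under the following operations:

\begin{description}
\item[$\hinsert(x)$:] Add a new item $x$, whose key is given.
\item[$\findmin()$:] Report the item of smallest key.
\item[$\decreasekey(x,v)$:] Lower the key of item $x$ to $v$.
\item[$\hdelete(x)$:] Remove item $x$.
\item[$\deletemin()$:] Report the item of smallest key and remove it.
\end{description}

We number the items $0,1,2,\ldots$ in order of insertion and break ties between keys by number. A \deletemin\ is a \findmin\ followed by a \hdelete. The \emph{scenario} of a sequence of operations is its subsequence of insertions and deletions, with the keys omitted and with each deletion naming the item removed. Thus a scenario says nothing about key decreases. A \emph{prior} assigns to each scenario $\sigma$ a number $p(\sigma)\ge 0$, and these numbers sum to at most~1. Throughout, $m$ is the number of insertions plus the number of key decreases, and $\lg$ is the binary logarithm.

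Fibonacci heaps \cite{FT87} take $O(\log n)$ amortized time to delete one of $n$ items and $O(1)$ for every other operation. \emph{Adaptive} heaps do better on favorable scenarios. Iacono \cite{Ia00} proved a \emph{working-set} bound for pairing heaps, under which recently inserted items are cheap to delete. Elmasry \cite{El06} obtained the stronger \emph{stack-like} bound, logarithmic in the number of younger items still present. Rutschmann \cite{Ru26} obtained the still stronger \emph{unified bound}, under which an item is cheap to delete if its number is close to that of a recently deleted item. None of these results comes with a constant-cost \decreasekey, and Elmasry, Farzan, and Iacono \cite{EFI12} raised the problem of adding a fast one.

Progress on this problem has come one bound at a time. Haeupler et al.\ \cite{HHRTT24} combined the working-set bound with constant-time \decreasekey\ and deduced that Dijkstra's algorithm is universally optimal. Van der Hoog et al.\ \cite{HIRR26} matched this on a pointer machine up to an inverse-Ackermann factor. Haeupler, Hlad\'{\i}k, Rozho\v{n}, and Tarjan \cite{HHRT26} reached the stack-like bound, with a slowly growing cost per insertion, and pointed out that the heap with the unified bound has no fast \decreasekey. Which adaptive bounds, then, are compatible with constant-cost \decreasekey? To our knowledge this has been open even if only comparisons are counted, and even for the unified bound.

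We settle the question for comparisons: every achievable bound that depends on the scenario is compatible. We have three results. First, for any prior $p$ and any $0<\eps\le1$ we give a deterministic online heap that does at most
\[
(1+\eps)\lg\frac1{p(\sigma)}+O(m/\eps^2)
\]
comparisons on every sequence of operations with scenario $\sigma$. Second, we show that every comparison-based heap defines a prior, so our bound matches that of any such heap. Among the consequences are the unified bound and a comparison-model form of dynamic optimality, both with $O(1)$ comparisons per insertion and key decrease. (Dynamic optimality has been conjectured \cite{KS18} and refuted \cite{MPWZ19} in models that restrict how a heap may be restructured. Our result does not bear on those models.) Third, we consider running time, and here we fall short of a full answer. For the priors of interest, choosing our comparisons takes exponential time. With all work counted, we achieve the unified bound with $O(\log\log N)$ time per \decreasekey, where $N$ bounds the number of insertions. This improves on the logarithmic cost of deleting and reinserting the item, but it is not constant.

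Our basic heap resembles the \emph{simple Fibonacci heap} of Kaplan, Tarjan, and Zwick \cite{KTZ14}. Theirs is one heap-ordered tree built from \emph{fair} links, which must obey a balance rule, and \emph{\naive} links, which need not. A key decrease cuts the tree once, and balance is restored by changing numbers rather than by further cuts. We use their names for our two kinds of links, but our numbers are different. In place of a rank for each node we keep a weight for each scenario, updated in the manner of the weighted majority algorithm \cite{LW94}. Our \naive\ links form a sorted path, like the list of suffix minima in \cite{Su89,HHRTT24}.

The closest earlier result is Fredman's \cite{Fr76}: if the order of $n$ keys is known to belong to a set $\Gamma$, then $\lg|\Gamma|+2n$ comparisons suffice to sort them. Moran and Yehudayoff \cite{MY16} give a version for distributions, and Blum, Chawla, and Kalai \cite{BCK03} apply multiplicative weights to search trees with free rotations. All of these also leave the choice of comparisons uncharged. Fredman's method does not apply to heaps with \decreasekey, because a scenario does not determine the order of the keys. A key that is later decreased can lie almost anywhere, and when it arrives we cannot tell whether it is of this kind.

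Six sections follow. Section~\ref{sec:majority} defines our basic heap, and Section~\ref{sec:analysis} bounds its comparisons to within a constant factor. Section~\ref{sec:constant} lowers the factor to $1+\eps$. Section~\ref{sec:prior} proves the converse and draws consequences. Section~\ref{sec:time} treats running time, and Section~\ref{sec:remarks} lists what remains open.

\section{Majority Heaps}\label{sec:majority}

Fix a prior $p$. We say that item $x$ \emph{precedes} item $y$ in scenario $\sigma$, written $x\prec_\sigma y$, if $\sigma$ deletes $x$ without having deleted $y$ earlier. At most one of $x\prec_\sigma y$ and $y\prec_\sigma x$ holds. Each scenario has a \emph{weight}, initially $p(\sigma)$. We denote the total weight by $W$, and the total weight of the scenarios in which $x$ precedes $y$ by $W[x\prec y]$.

The heap is a tree whose nodes are the items, in which each parent has a smaller key than its children. Making $y$ a child of $x$ causes work later if $x$ is deleted first, since $y$ then needs a new parent. We let the scenarios vote on whether this will happen. We say that $x$ \emph{may adopt} $y$ if
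\[
W[x\prec y]\le W/2 .
\]
Of any two items, at least one may adopt the other. A \emph{fair link} of $y$ to $x$ is allowed only if $x$ may adopt $y$ and $x$ has the smaller key. It makes $y$ an \emph{active} child of $x$ and doubles the weight of every scenario in which $x$ precedes $y$. The scenarios that will have to pay for the link thus gain a larger say in later votes. A \emph{\naive\ link} makes a node a \emph{passive} child of a node of smaller key. It neither consults nor changes the weights.

The \naive\ links always form a single path that starts at the root. We call this path the \emph{spine}; it consists of the root alone if there are no such links. Keys increase along the spine. To \emph{detach} a node $x$ that is an active child, we cut it from its parent. To detach a node $x$ on the spine, we remove it from the spine and join its two neighbors there, if it has two, by a \naive\ link. In both cases $x$ keeps its active children and their descendants, and we do no comparisons.

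All comparisons occur in one procedure, $\place(y)$, which adds to the heap a tree with root $y$ that contains only active children:

\begin{center}
\parbox{5in}{
\begin{tabbing}
aaa\=aaa\=aaa\kill
$\place(y)$:\\
\>{\tt repeat}:\\
\>\{\> $z\gets$ the first node on the spine that may adopt $y$, or $\NULL$ if there is none\\
\>\> $x\gets$ the last node on the spine before $z$, or $\NULL$ if there is none\\
\>\> {\tt if} $z\ne\NULL$ {\tt and} $z.key<y.key$: \{ fair link $y$ to $z$; {\tt return} \}\\
\>\> {\tt if} $x=\NULL$ {\tt or} $x.key<y.key$: \{ put $y$ on the spine between $x$ and $z$; {\tt return} \}\\
\>\> detach $x$; fair link $x$ to $y$ \}
\end{tabbing}}
\end{center}

\noindent
Here $z=\NULL$ is regarded as lying past the end of the spine. The first fair link is allowed by the choice of $z$. The second is allowed because $x$ may not adopt $y$, so $y$ may adopt $x$. We put $y$ on the spine only if its key is between those of its new neighbors. Each iteration that does not return shortens the spine, so the procedure stops.

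A \findmin\ reports the root. To insert $x$, we place it as a one-node tree. To decrease the key of $x$, we detach $x$, change its key, and place it. To delete $x$, we detach and discard it, and then place each of its active children in turn. We call these children \emph{orphans}.

We call the resulting structure a \emph{majority heap}. Like a simple Fibonacci heap, it does a key decrease by detaching one node. Unlike a simple Fibonacci heap, it has no cascade of any kind: a cut does not change the weights.

Our sums may have countably many terms, so in general a majority heap is an online decision tree. If the prior is rational and has finite support, as it does for the applications below once the number of insertions is bounded, then every vote is a finite computation.

\section{Analysis of Majority Heaps}\label{sec:analysis}

Fix a sequence of operations. Let $\sigma$ be its scenario, assume $p(\sigma)>0$, and let $\lambda=\lg(1/p(\sigma))$. Let $F$ be the number of fair links. Let $E$ be the number of orphans, counting a node each time it is orphaned. We bound each of $F$ and $E$ in terms of the other.

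\begin{lemma}\label{lem:links}
$F\le m+E$.
\end{lemma}
\begin{proof}
Consider a fair link of $y$ to $x$. One of four things happens to it. It is broken by the deletion of $x$, by a decrease in the key of $y$, or by the deletion of $y$; or it is still present at the end. There are $E$ links of the first kind. There is at most one link of the second kind per key decrease. Each item $y$ is the child in at most one link of the third or fourth kind.
\end{proof}

\begin{lemma}\label{lem:orphans}
$E\le \lambda+\frac35F$.
\end{lemma}
\begin{proof}
If the deletion of $x$ orphans $y$, then $x\prec_\sigma y$, so the fair link that made $y$ a child of $x$ doubled the weight of $\sigma$. Each link is broken at most once, and weights never decrease. Hence the final weight of $\sigma$ is at least $2^{E}p(\sigma)$. A fair link of $y$ to $x$ increases $W$ by $W[x\prec y]\le W/2$. Since $W\le1$ initially, the final value of $W$ is at most $(3/2)^F$. Thus $2^{E-\lambda}\le(3/2)^F$, and $\lg(3/2)<3/5$.
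\end{proof}

\begin{corollary}\label{cor:counts}
Both $F$ and $m+E$ are at most $\frac52(m+\lambda)$.
\end{corollary}
\begin{proof}
The lemmas give $F\le m+E\le m+\lambda+\frac35F\le m+\lambda+\frac35(m+E)$.
\end{proof}

\begin{theorem}\label{thm:basic}
On any sequence of operations with scenario $\sigma$, a majority heap with prior $p$ does at most $10\,(m+\lg(1/p(\sigma)))$ comparisons.
\end{theorem}
\begin{proof}
There are $m+E$ calls of \place. Each iteration of its loop does at most two comparisons, and it either does a fair link or ends the call. The number of comparisons is therefore at most $2(F+m+E)$. Apply Corollary~\ref{cor:counts}.
\end{proof}

\noindent{\bf Remark:} The proof assumes nothing about the keys or about which of them are decreased. An adversary may choose these, and the scenario itself, after seeing our comparisons.

\section{The Leading Constant}\label{sec:constant}

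A majority heap loses a constant factor in two ways. A doubling gains less than one bit, and the comparisons that put a node on the spine gain nothing. We reduce the first loss by comparing an item with several nodes before changing any weights. We reduce the second by letting a node stay on the spine until it has lost several times.

Fix an integer $c\ge2$. We keep the weights and the spine, which is now simply a list sorted by key, but we replace parents by covers. A \emph{cover} of an item $y$ is a non-empty set of items, each known to have a smaller key than $y$. A cover of $y$ is \emph{live} when created. It \emph{lapses} when the last of its members is deleted, unless $y$ has been deleted or had its key decreased before then, in which case the cover is \emph{cancelled}. Keys only decrease, so an item with a live cover is not the minimum.

An item is either \emph{awake} or \emph{asleep}. Between operations, the spine consists of the items that are awake. An item falls asleep as soon as it has $c$ live covers, and it leaves the spine if it is there. It wakes when it has no live covers. Only awake items acquire covers, so no item has more than $c$ live ones.

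A \findmin\ reports the first item on the spine. To insert an item, we place it. To decrease the key of $x$, we cancel its covers, remove it from the spine if it is there, change its key, and place it. To delete $x$, we cancel its covers, remove it from the spine if it is there, and place in turn each item that the deletion wakes.

We place an item $y$ in a series of \emph{rounds}. Let the spine be $z_1,\ldots,z_k$. A round selects some of these items as \emph{pivots}, including $z_k$ if $k>0$. The pivots split the remaining keys into \emph{gaps}. A gap is \emph{empty} if it contains the key of no item on the spine. A scenario \emph{backs} a non-empty gap if, in that scenario, every pivot below the gap precedes $y$, and $y$ precedes the pivot just above the gap.

\begin{lemma}\label{lem:pivots}
Without comparing keys, one can select fewer than $2^{c+1}$ pivots so that each non-empty gap is backed by scenarios of total weight at most $W/2^c$.
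\end{lemma}
\begin{proof}
We select pivots from left to right. Let $z_a$ be the last pivot selected, with $a=0$ at the start, and let $S$ be the set of scenarios in which all pivots selected so far precede $y$. If $a=k$, we stop. Otherwise we look for the least $b>a$ such that the scenarios in $S$ in which $y$ precedes $z_b$ have total weight greater than $W/2^c$. If there is no such $b$, we select $z_k$ and stop. If there is, we select $z_b$, and also $z_{b-1}$ if $b-1>a$, and continue.

The only gap created by such a step that can be non-empty is the one between $z_a$ and $z_{b-1}$, or between $z_a$ and $z_k$ if there is no $b$. (If $a=0$ this gap has no lower end.) Its backers have weight at most $W/2^c$ by the choice of $b$. A step that finds $b$ removes from $S$ every scenario in which $y$ precedes $z_b$, and hence removes more than $W/2^c$ weight. There are at most $2^c-1$ such steps, so there are at most $2(2^c-1)+1$ pivots.
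\end{proof}

A round selects pivots as in Lemma~\ref{lem:pivots} and finds the gap containing the key of $y$ by binary search, using at most $c+1$ comparisons. If this gap is empty, we put $y$ on the spine, and the placement is over. Otherwise the round is a \emph{bet}, and we do three things:
\begin{enumerate}
\item Multiply by $2^c$ the weight of every scenario that backs the gap.
\item Give the pivot just above the gap the cover $\{y\}$.
\item If there are pivots below the gap, give $y$ one cover consisting of all of them.
\end{enumerate}
Either of the two covered items may now fall asleep. If $y$ does, the placement is over; if not, we begin another round. Every bet gives a live cover to an item on the spine, and no cover lapses or is cancelled during a placement, so the placement ends.

\begin{theorem}\label{thm:sharp}
For every prior $p$ and every $0<\eps\le1$, there is a deterministic online heap that does at most $(1+\eps)\lg(1/p(\sigma))+O(m/\eps^2)$ comparisons on any sequence of operations with scenario $\sigma$. The hidden constant is absolute.
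\end{theorem}
\begin{proof}
Let $\lambda=\lg(1/p(\sigma))$, and let $R$ be the number of bets. If a cover of an item lapses, then each of its members precedes that item in $\sigma$. Hence if all the covers created by a bet lapse, $\sigma$ backs the gap of that bet. A cover that does not lapse is cancelled or is live at the end. Each key decrease cancels at most $c$ covers, and each item has at most $c$ live covers at its deletion or at the end. Thus at most $cm$ covers fail to lapse, and $\sigma$ backs the gaps of at least $R-cm$ bets.

By Lemma~\ref{lem:pivots}, a bet at most doubles $W$. Comparing the final weight of $\sigma$ with the final value of $W$ gives $2^{c(R-cm)-\lambda}\le 2^R$. Therefore
\[
R\le\frac{\lambda+c^2m}{c-1}.
\]
An item is woken by a deletion only after the $c$ covers that put it to sleep have lapsed. At most $2R$ covers are created, so there are at most $m+2R/c$ placements. Each placement has at most one round that is not a bet. The number of comparisons is thus at most
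\[
(c+1)\Bigl(R+m+\frac{2R}{c}\Bigr)
\le\frac{(c+1)(c+2)}{c(c-1)}\,(\lambda+c^2m)+(c+1)m
\le\Bigl(1+\frac{10}{c}\Bigr)\lambda+(c^2+11c+1)m .
\]
Take $c=\lceil 10/\eps\rceil$.
\end{proof}

\section{A Prior is Required}\label{sec:prior}

Theorem~\ref{thm:sharp} may seem to need special knowledge of the input. We show next that every heap embodies such knowledge, whether or not it supports \decreasekey.

The \emph{pattern} of a scenario is the binary string that says which of its operations are insertions and which are deletions. Its length $|\sigma|$ is at most $2m$. Suppose that $b$ is a function on scenarios such that
\begin{equation}\label{eq:kraft}
\sum_{\sigma\text{ with pattern }P}2^{-b(\sigma)}\le1\qquad\text{for every pattern }P.
\end{equation}
Since $\sum_{\ell\ge0}2^\ell3^{-\ell-1}=1$, the function $p(\sigma)=3^{-|\sigma|-1}2^{-b(\sigma)}$ is a prior. It satisfies $\lg(1/p(\sigma))=b(\sigma)+O(m)$ whenever $m\ge1$. By Kraft's inequality, (\ref{eq:kraft}) holds if, given the pattern, $\sigma$ has a prefix-free encoding with $b(\sigma)$ bits.

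Let $A$ be any comparison-based heap that supports \hinsert\ and \deletemin. It may be randomized, provided that it never errs, and it may be told the pattern in advance. Every scenario arises from some sequence of these two operations: give the deleted items keys that increase in order of deletion, and give the other items larger keys. Let $A(\sigma)$ be the \emph{minimum}, over all such sequences with scenario $\sigma$, of the expected number of comparisons done by $A$.

\begin{lemma}\label{lem:kraft}
The function $b(\sigma)=A(\sigma)$ satisfies (\ref{eq:kraft}).
\end{lemma}
\begin{proof}
Fix a pattern. For each $\sigma$ with this pattern, choose a sequence that attains $A(\sigma)$, and let $X_\sigma$ be the number of comparisons done on it. For fixed random choices, $A$ is a binary decision tree. Different scenarios reach different leaves, since they make $A$ report different items. Thus $\sum_\sigma2^{-X_\sigma}\le1$. Take expectations and use $2^{-{\rm E}[X_\sigma]}\le{\rm E}[2^{-X_\sigma}]$.
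\end{proof}

\begin{theorem}\label{thm:transfer}
For every comparison-based heap $A$ and every $0<\eps\le1$, there is a deterministic online heap that supports \decreasekey\ and \hdelete\ and does at most $(1+\eps)A(\sigma)+O(m/\eps^2)$ comparisons on any sequence of operations with scenario $\sigma$. Given a list $A_1,A_2,\ldots$ of heaps, one heap achieves this bound for every $A_i$, with an additional term $O(i)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:kraft} gives a prior for $A$; apply Theorem~\ref{thm:sharp}. For a list of heaps with priors $p_1,p_2,\ldots$, use the prior $\sum_i2^{-i}p_i$.
\end{proof}

This answers the question of Section~\ref{sec:intro}. A bound of $O(m+b(\sigma))$ comparisons is achievable with key decreases if and only if it is achievable without them. Both hold if and only if some prior has $\lg(1/p(\sigma))=O(1+|\sigma|+b(\sigma))$.

We give some examples. Suppose that $\sigma$ has at most $N$ insertions and deletes items $x_0,\ldots,x_{d-1}$ in this order. Its \emph{unified bound} is $U=\sum_tu_t$, where $u_0=1+\lg N$ and
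\[
u_t=1+\lg\min_{s<t}\bigl(|x_t-x_s|+t-s\bigr)\qquad\text{for }t\ge1 .
\]
Let OPT be the minimum cost of accessing $x_0,\ldots,x_{d-1}$ in a binary search tree on the item numbers, offline and from any initial tree. As usual, an access may rearrange any connected set of nodes that contains the root and the node accessed, and its cost is the size of this set.

\begin{corollary}\label{cor:bounds}
There is a heap that does $O(m+\min\{U,{\rm OPT}\})$ comparisons on every sequence of operations. The same heap does $O(m)$ comparisons if $x_0,\ldots,x_{d-1}$ avoids a fixed permutation $\tau$; here the hidden constant depends on $\tau$.
\end{corollary}
\begin{proof}
We give a prefix-free encoding for each bound and mix the resulting priors as in Theorem~\ref{thm:transfer}. The pattern determines $d$ and the number of items.

For the unified bound, encode $x_0$ directly. For $t\ge1$, encode $t-s$ and $x_t-x_s$ for the best $s$, using $O(u_t)$ bits. For OPT we follow Blum et al.\ \cite{BCK03}. The initial tree takes $O(m)$ bits. An access of cost $k$ takes $O(k)$ bits, which give the old and new shapes of the rearranged subtree and the position in it of the node accessed. Finally, Marcus and Tardos \cite{MT04} proved that at most $2^{O(d)}$ permutations of length $d$ avoid $\tau$. The set of deleted items and their order therefore take $O(m)$ bits.
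\end{proof}

Theorem~\ref{thm:sharp} also sharpens the comparison bound for Dijkstra's algorithm. The bound of \cite{HHRTT24} depends on the number of distance orders that the graph allows. Ours adapts to any distribution on these orders, with leading constant arbitrarily close to~1.

\begin{corollary}\label{cor:dijkstra}
Fix a directed graph with $e\ge1$ arcs, a source that reaches all vertices, a distribution $q$ on the orders of the vertices, and $0<\eps\le1$. There is a heap with which Dijkstra's algorithm does at most $(1+\eps)\lg(1/q(\pi))+O(e/\eps^2)$ comparisons whenever the non-negative arc lengths make it scan the vertices in order $\pi$.
\end{corollary}
\begin{proof}
Insert each vertex when it is first reached, and examine the arcs out of each vertex in a fixed order. Then $\pi$ determines the scenario, so $q$ induces a prior that gives this scenario probability at least $q(\pi)$. There are $O(e)$ insertions, key decreases, and comparisons outside the heap.
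\end{proof}

If the arc lengths are random and $q$ is the distribution of $\pi$, the expectation of $\lg(1/q(\pi))$ is the entropy of $\pi$. This is a lower bound on the expected number of binary comparisons done by any algorithm that outputs $\pi$.

\section{Faster Bookkeeping?}\label{sec:time}

We do not know how to count votes quickly for the priors of Corollary~\ref{cor:bounds}. In this section we give a direct construction for the unified bound that is efficient in total time, at some cost per key decrease. It uses blocks of doubly exponential size, as do the dictionary of B\u{a}doiu et al.\ \cite{BCDI07} and the heap of \cite{HHRT26}. Its components are simple Fibonacci heaps. On these, a deletion from a heap of $n$ items takes $O(\log n)$ amortized time and every other operation takes $O(1)$ \cite{KTZ14}.

Let $N\ge4$ be a given bound on the number of insertions. Let $D_j=2^{2^j}$, and let $h=O(\log\log N)$ be least such that $D_h>N$. For $0\le j\le h$, a \emph{block} of level $j$ is an interval $[iD_j,(i+1)D_j)$ of item numbers, and an \emph{epoch} of level $j$ is such an interval of deletion numbers. The blocks form a tree of height $h$ under inclusion. The children of a block of level 0 are the items of the heap that lie in it.

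The block of each level that contains the number of the next item to be inserted is \emph{pinned}. We create a block when it becomes pinned. A block is \emph{flagged} if one of its items has been deleted during the current epoch of its level. A block is \emph{open} if it is pinned or flagged, and \emph{closed} otherwise. We regard items as closed. The parent of a pinned block is pinned, and the parent of a flagged block is flagged. Hence all descendants of a closed block are closed. The root is always open, and each level $j$ has $O(D_j)$ open blocks.

Each block $B$ has a heap $H(B)$ of its closed children. The \emph{key} of $B$ is the minimum key in $H(B)$, or $\infty$ if $H(B)$ is empty. Each level $j$ has a heap $Q_j$ of its open blocks, and we store the minimum key $\mu_j$ in $Q_j\cup\cdots\cup Q_h$. With each of these keys we store the item from which it comes. The key of an open block $B$ is the minimum over the items whose lowest open ancestor is $B$. Thus $\mu_0$ answers a \findmin.

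To open or close a block of level $j$, we move it between the heap of its parent and $Q_j$. We then delete the parent from $Q_{j+1}$, reinsert it with its new key, and recompute $\mu_{j+1},\ldots,\mu_0$. The heaps involved have size $O(D_{j+1})$, so this takes $O(2^j)$ amortized time. Creating a block takes no longer. When several blocks change state, we open them from the top down and close them from the bottom up.

To insert an item, we add it to the pinned block of level 0, update $Q_0$ and $\mu_0$, and advance the pinned blocks. To delete an item, we walk up from it, flagging blocks until we meet a flagged block or pass the root, and we open the closed blocks on this path. We then remove the item from its block of level 0 and update $Q_0$ and $\mu_0$. At each level whose epoch now ends, we clear the flags and close the blocks that are not pinned. To decrease the key of an item, we do a \decreasekey, where needed, in $H(B)$ for each ancestor $B$ up to the lowest open one, and in the heap $Q_j$ that holds this ancestor. Then we recompute $\mu_j,\ldots,\mu_0$.

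Regard deletion $t$ as the point $(t,x_t)$. A \emph{cell} of level $j$ is the product of an epoch and a block of that level. The number of times a block of level $j$ becomes flagged equals the number $C_j$ of cells of level $j$ that contain a point.

\begin{lemma}\label{lem:cells}
$\sum_{j=0}^h2^jC_j=O(U)$.
\end{lemma}
\begin{proof}
We have $C_0\le d\le U$. Fix $j\ge1$ and let $\rho=D_{j-1}$, so that $D_j=\rho^2$. Join each point to one earlier point within $L_1$-distance $\rho$, if there is one. This gives a forest. Let $r_j$ be its number of trees. Each root other than the first point has $u_t>2^{j-1}$.

Take an Euler tour of each tree and cut it into pieces of at most $\rho$ steps. The tours have fewer than $2d$ steps in all, so $r_j+2d/\rho$ pieces suffice. Within a piece, each coordinate varies by at most $\rho^2=D_j$, so a piece meets at most four cells. Hence $C_j\le4r_j+8d/D_{j-1}$.

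Now multiply by $2^j$ and sum over $j$. A point $t\ge1$ is a root only at levels with $2^j<2u_t$, so it contributes $O(u_t)$. The first point contributes $O(2^h)=O(u_0)$. The remaining terms sum to $O(d)$, since $\sum_j2^j/D_{j-1}$ converges.
\end{proof}

\begin{theorem}\label{thm:time}
Given a bound $N$ on the number of insertions, there is a deterministic heap that takes $O(\log\log N)$ time to initialize, $O(1)$ amortized time per \hinsert\ and \findmin, $O(\log\log N)$ amortized time per \decreasekey, and $O(u_t)$ amortized time for deletion $t$.
\end{theorem}
\begin{proof}
Initialization creates one empty pinned block per level. A key decrease does $O(h)$ steps, each taking $O(1)$ amortized time. The pinned block of level $j$ changes once every $D_j$ insertions, at a cost of $O(2^j)$, and $\sum_j2^j/D_j$ converges. Thus insertions take $O(1)$ amortized time. An epoch of level $j$ ends once every $D_j$ deletions, so detecting the ends of epochs takes $O(1)$ amortized time per deletion. Apart from $O(1)$ time per deletion, all other work consists of flagging a block, possibly opening it, and later clearing its flag and possibly closing it. This takes $O(\sum_j2^jC_j)$ time in all, which is $O(U)$ by Lemma~\ref{lem:cells}.
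\end{proof}

\section{Remarks}\label{sec:remarks}

Measured in comparisons, \decreasekey\ does not limit how well a heap can adapt to its scenario. One tree, two kinds of links, and one cut per key decrease suffice to match any heap to within a constant factor. Kaplan, Tarjan, and Zwick \cite{KTZ14} showed that their heap becomes inefficient if its cascade of rank changes is removed. There is no conflict with our result: a rank summarizes the current children of a node and must be repaired when they change, whereas our weights record every fair link ever made.

Three problems remain. The first is to achieve the unified bound with constant \emph{time} per \decreasekey. Corollary~\ref{cor:bounds} shows that no lower bound based on comparisons can rule this out. The second is to find broad classes of priors for which the vote can be computed efficiently. An approximate count would do, since the analysis of Section~\ref{sec:analysis} works, with a larger constant, if the threshold $W/2$ is replaced by $\gamma W$ for any fixed $\gamma$ with $1/2\le\gamma<1$. The third is to support \meld. Melding two majority heaps leaves two spines, and we do not know how to combine them cheaply.

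\end{document}
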